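\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\dlt}{\delta}
\newcommand{\lbd}{\lambda}
\newcommand{\lgl}{\langle}
\newcommand{\rgl}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf Floating quantum crystals in optical lattices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Atoms coupled by harmonic intersite forces are placed in an optical lattice whose
period is incommensurate with their spacing. We prove that a quantum crystal and a
pinned optical lattice are different phases of this system. For a Diophantine
mismatch, and a lattice frequency below a fixed fraction of the Debye temperature,
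the crystal floats. It has a continuum of localized states, described by an analytic
hull function, and massless acoustic fluctuations. Incommensurate spacings then
occupy most of the pressure axis. For a lattice frequency above a fixed multiple of
the Debye temperature, and small fluctuations, the atomic layers are pinned. Both
thresholds are uniform in the classical limit. The results hold at zero temperature
in two or more dimensions, and at positive temperature in three or more.
\end{abstract}

{\parindent=0pt {\it Keywords}: optical lattices, quantum crystals, phonon
excitations, incommensurate phases, Aubry transition}

\section{Introduction}

Atoms can be held in a periodic array by laser light \cite{Morsch} or by their own
interactions \cite{Guyer}. When both causes act, they compete for the period of the
array. Yukalov \cite{Yukalov}, building on Ref. \cite{YZ}, classified the resulting
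states by comparing the lattice frequency $\omega$, the Debye temperature $T_D$ and
a kinetic energy $E_K$. For $T_D\gg E_K$ he found a localized quantum crystal if
$\omega\ll T_D$, and an insulating optical lattice if $\omega\gg T_D$. That analysis
uses the Hartree and Debye approximations and the Lindemann criterion, with a phonon
spectrum in which the optical potential opens no gap. It leaves open whether the
phonons really stay massless, and whether the two states are different phases.

These are delicate questions, because a periodic potential breaks the symmetry that
protects acoustic phonons. In the commensurate case it is known to generate a mass
in closely related models \cite{Brydges,GM}. For an incommensurate crystal at rest,
that is, for the classical Frenkel--Kontorova model, Kolmogorov--Arnold--Moser (KAM)
theory gives a sliding state \cite{LM,HY}, which a deep potential destroys at the
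Aubry transition \cite{Aubry}. The effect of fluctuations has been studied by
approximate theories and simulations \cite{Bak,BGS,Mandelli,Bonetti}. On the
rigorous side, Sheffield \cite{Sheffield} conjectured that tilted height functions
are localized in three or more dimensions. Adhikari, Gheissari and Peled \cite{AGP}
proved this at low temperature, for integer heights with two untilted directions.
Their states have rigid layers and exponentially decaying correlations, and
correspond to an infinitely deep lattice. We know of no published proof that the
sliding state survives thermal or quantum fluctuations.

Our aim is to prove this, with a threshold that does not shrink as the fluctuations
become small, and to show that the phase boundary lies at $\omega$ of order $T_D$.
We use the KAM solution as a coordinate system, in the manner of the calibrations of
Ref. \cite{Moser}, and then apply a polymer renormalization group. The framework of
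the latter comes from the theory of dipole gases and gradient models
\cite{GK,BY,ABKM}, and the polynomial decomposition of covariances follows the idea
of Ref. \cite{Bauer}. Those theories need an exact continuous symmetry. Here it is
absent and has to be recovered through small divisors. Diophantine gains of this
kind are familiar in fermionic expansions \cite{GalMas}, which have no large-field
problem.

Throughout, $\hbar=k_B=1$.

\section{Localized states}

We keep the phonon Hamiltonian underlying Ref. \cite{Yukalov} and add the optical
potential without expanding it:
\be
\hat H=\sum_x\frac{{\bf p}_x^2}{2m}
+\frac{m\Omega^2}{2}\sum_{\lgl xx'\rgl}({\bf u}_x-{\bf u}_{x'})^2
+U\sum_x\sum_{i=1}^d\sin^2k_0(ax_i+u_x^i)\;.
\ee
The atoms are labelled by $x\in(\Z/N\Z)^d$, with $N$ even, and $T_D$ is a numerical
multiple of $\Omega$. The Cartesian components decouple, so it suffices to consider
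$\xi(x)=2k_0(ax_1+u^1_x)$. Put
$$
\theta=2k_0a\;,\qquad E_R=\frac{k_0^2}{2m}\;,\qquad
\omega=2\sqrt{E_RU}\;,\qquad g=\frac{\omega^2}{\Omega^2}\;.
$$
Two cases are treated together.
\begin{itemize}
\item {\it Thermal case}: $d\ge3$ and $T>0$. Imaginary time forms one slice of
length $1/T$. We set $D=d$, $b=\Omega/T$, $\sigma^2=8E_RT/\Omega^2$.
\item {\it Ground-state case}: $d\ge2$ and $T=\Omega/N\to0$. There are $N$ slices
of length $1/\Omega$. We set $D=d+1$, $b=1$, $\sigma^2=8E_R/\Omega$.
\end{itemize}
With time measured in slices, the Feynman--Kac action is
\be
\label{action}
S=\frac1{\sigma^2}\int d\tau\sum_x\Big[\frac{\dot\xi^2}{2b^2}
+\frac12\sum_{i=1}^d(\nabla_i\xi)^2-g\cos\xi\Big]\;,
\ee
where $\nabla_i$ is the forward difference. The classical limit is $\sigma\to0$.

A point $z$ of $\Lambda=(\Z/N\Z)^D$ specifies an atom and a slice. We write $\xi(z)$
for the position at the start of the slice, and call the path during the slice the
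{\it cell} $z$. At $g=0$ the values at integer times are Gaussian, with inverse
covariance $A/\sigma^2$, where
\be
\label{symbol}
A(k)=\frac{2\hat\omega(\cosh b\hat\omega-\cos k_\tau)}{b\sinh b\hat\omega}\;,\qquad
\hat\omega^2=\sum_{i=1}^d(2-2\cos k_i)\;,
\ee
and $k_\tau=0$ in the thermal case. Uniformly for bounded $b$, this symbol is
analytic in a strip, comparable with $|k|^2$, and equal to $|k|^2+O(|k|^4)$. The
harmonic variance of $\xi$ is $\sigma^2G$, with $G=(2\pi)^{-D}\int dk/A(k)$.

We impose $\xi(x+Ne_1)=\xi(x)+N\vartheta$, with $\vartheta\in(2\pi/N)\Z$, and
periodicity in the other directions. Paths differing by an overall shift of $2\pi$
are identified. The partition function is $Z_N(\vartheta)$. Unless stated otherwise,
$\vartheta$ is the allowed value $\theta_N$ nearest to $\theta$.

The Diophantine set
$$
\Theta_\gamma=\{\theta:\ {\rm dist}(n\theta,2\pi\Z)\ge\gamma/n^2\ \text{for all }n\ge1\}
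$$
has measure at least $2\pi-4\gamma$ per period. We use the following form of the KAM
theorem for the standard map \cite{LM}. There are $\rho,C>0$, depending only on
$\gamma$, such that for $\theta\in\Theta_\gamma$ and $g\le1/C$ the equation
\be
\label{kam}
h(s+\theta)+h(s-\theta)-2h(s)=g\sin h(s)
\ee
has a solution $h(s)=s+w(s)$, where $w$ is real analytic, $2\pi$-periodic, and
$|w|\le Cg$ for $|\Im s|\le4\rho$.

Define the local phase of the crystal by
\be
\label{phase}
\vp(z)=\sigma^{-1}\big[h^{-1}(\xi(z))-\theta_Nz_1\big]\;,
\ee
and let $\bar\vp$ be its average over $\Lambda$. The state $\lgl\cdot\rgl_s$ is
obtained by inserting the factor $\exp\{-N^{D-2}(\bar\vp-s/\sigma)^2/2\}$ in place
of the identification modulo $2\pi$. The integral of this factor over $s$ is a
constant. Hence the equilibrium state is exactly a mixture of these states, with
$0\le s<2\pi$.

We also need the thermodynamic potential at pressure $P$ and an order parameter for
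the layer $\Pi=\{z\in\Lambda:z_1=0\}$:
$$
{\cal G}_N(P)=\frac{\sigma^2}{|\Lambda|}\ln\sum_\vartheta
Z_N(\vartheta)e^{|\Lambda|P\vartheta/\sigma^2}\;,\qquad
{\cal M}=\frac1{|\Pi|}\sum_{z\in\Pi}\cos\frac{\xi(z)}2\;.
$$
The convex functions ${\cal G}_N-{\cal G}_N(0)$ are locally bounded. Let ${\cal G}$
be any of their limit points. Its derivative is the mean spacing.

\vskip2mm
{\bf Theorem 1.} {\it Given $d,\gamma,B,\ep>0$, there is $g_0>0$ such that the
following holds as $N\to\infty$, for all $\theta\in\Theta_\gamma$, $g\le g_0$ and
$\sigma,b\le B$.

(a) The weight of $s$ in the mixture becomes uniform, and
$\lgl\xi(z)\rgl_s=h_N(s+\theta_Nz_1)+o(1)$. Here $h_N(s)-s$ is $2\pi$-periodic, and
$h_N$ is analytic with $|h_N-h|\le\ep\sigma$ for $|\Im s|<\rho/4$.

(b) In each state $s$, the variance of $\xi(z)$ differs from $\sigma^2G$ by at most
$\ep\sigma^2$. Covariances at distances above $N^{1-1/10D}$ tend to zero.

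(c) There are matrices ${\sf S}_N$, with $|{\sf S}_N-1|\le\ep$, such that for
$k=2\pi n/N$ with fixed $n\in\Z^D\setminus\{0\}$, the mode
$(2k\cdot{\sf S}_Nk/|\Lambda|)^{1/2}\sum_z\vp(z)\cos k\cdot z$ converges in each
state $s$ to a standard normal variable.

(d) The pressures at which ${\cal G}'(P)$ exists and lies in $\Theta_\gamma$ form a
$2\pi$-periodic set, of measure at least $(1-\ep)(2\pi-4\gamma)$ per period.

(e) In equilibrium, $\liminf_N{\rm Prob}(|{\cal M}|<\eta)>0$ for every $\eta>0$.}

\vskip2mm
{\bf Theorem 2.} {\it Given $d$ and $B$, there are $\sigma_1,g_1>0$ such that
${\rm Prob}(|{\cal M}|<1/4)\to0$ for all $\theta$, whenever $b\le B$,
$\sigma\le\sigma_1$ and $g\ge g_1$.}

\vskip2mm
The next three sections prove Theorem 1, and Section 6 proves Theorem 2. The
constants $c,C$ may depend on $d,\gamma,B$ and on a small number $\dlt$ introduced
below. The constant $C_0$ does not depend on $\dlt$. None of them depends on
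$\sigma$, $g$, $N$ or the length scales.

\section{Energy of atoms}

The cosine enters (\ref{action}) with the coefficient $g/\sigma^2$, which need not
be small. We first replace it by a perturbation that is small uniformly in $\sigma$.

Write $\xi=h(\chi)$ and define
$$
E(\chi,\chi')=\int_{\chi+\theta}^{\chi'}h'(r)\,[h(r-\theta)-h(\chi)]\,dr\;.
$$
Differentiation shows that
$\frac12[h(\chi')-h(\chi)]^2=E(\chi,\chi')+E_1(\chi)+E_2(\chi')$, where
$$
E_1'(\chi)=-h'(\chi)[h(\chi+\theta)-h(\chi)]\;,\qquad
E_2'(\chi)=h'(\chi)[h(\chi)-h(\chi-\theta)]\;.
$$
By (\ref{kam}), $E_1+E_2-g\cos h$ is constant. The remaining differences of $E_2$
telescope to $P_0\sum_x\nabla_1\chi$, where $P_0$ is the mean of the periodic
function $E_2'$. Also $E=\frac12(\chi'-\chi-\theta)^2(1+O(g))$. Therefore the
potential energy in (\ref{action}) is, up to a constant,
\be
\label{calib}
\sum_x\Big[P_0\nabla_1\chi+\frac12|\nabla\chi-\theta e_1|^2
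+O(g)|\nabla\chi-\theta e_1|^2\Big]\;,
\ee
with spatial gradients. The error is analytic and invariant under
$\chi\to\chi+2\pi$. Its bound holds for all $\chi$ in the strip, however large the
gradient.

To preserve the Wiener measure, we change variables only at integer times. Let
$\tilde w$ be the linear interpolation in time of the values $w(\chi(z))$, and put
$$
\xi-\tilde w=\theta_Nx_1+\sigma\Phi\;.
$$
Then $\Phi(z)=\vp(z)$. The Brownian bridges between integer times are unchanged, and
the Jacobian is $\prod_zh'(\chi(z))$. Within a cell, $\chi$ differs from
$\theta_Nx_1+\sigma\Phi$ by $\tilde w-w(\chi)$, which is $O(g\sigma)$ times the
oscillation of $\Phi$ in the cell. The kinetic energy of a cell changes by
$O(g)\sigma^2$ times the squared increment of $\Phi$ in the ground-state case, and
does not change in the thermal case.

To cover all spacings $\vartheta=\theta_N+\eta$, we let $\Phi$ increase by
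$N\eta/\sigma$ over a period in direction 1, and call $\eta$ its {\it winding}. Up
to a factor independent of $\eta$, the weight becomes
\be
\label{weight}
\exp\Big\{-S_0(\Phi)-\frac{|\Lambda|}{\sigma^2}(P_0+\theta_N-\theta)\eta\Big\}
\prod_{z\in\Lambda}f_z(\Phi)\;,
\ee
where $S_0$ is (\ref{action}) with $\sigma=1$ and $g=0$. The factor $f_z$ depends on
$\theta_Nx_1+\sigma\Phi$, modulo an overall $2\pi$, in the cell $z$ and its spatial
neighbours. It is analytic for $|\Im\sigma\Phi|<\rho$. For $N\ge1/\sigma$,
\be
\label{fz}
|f_z-1|\le Cg\,(1+o_z^2)\,e^{Cg\,o_z^2}\;,
\ee
where $o_z$ is the oscillation of $\Phi$ over these cells.

Under $e^{-S_0}$, the path is the harmonic interpolation of $\vp$ plus an
independent Gaussian bridge in each slice. The interpolation kernels
$\sinh(b\hat\omega\tau)/\sinh b\hat\omega$ decay exponentially in space, and the
interpolation preserves constants and linear functions. The bridge is a sine series
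in $\tau$ whose $n$-th coefficient is a white noise convolved with the kernel of
$(\pi^2n^2/b^2+\hat\omega^2)^{-1/2}$. This kernel is bounded by $Cn^{-1}e^{-c|x|}$.
Hence, on the cells entering $f_z$,
$$
\Phi=\vp(z)+\sum_{x\in\Lambda}\Phi_{zx}\;,\qquad
\sup|\Phi_{zx}|\le Ce^{-c|z-x|}\big(|\nabla\vp(x)|+\beta_x\big)\;.
$$
Here $\Phi_{zx}$ depends only on $\nabla\vp(x)$ and on the real noise at $x$. The
$\beta_x$ are independent and have Gaussian tails, being suprema of continuous
Gaussian processes. From now on $\nabla$ includes all $D$ directions.

Inclusion--exclusion over the terms $\Phi_{zx}$ gives
$f_z=1+\sum_{I\subset\Lambda}f_{z,I}$, where $f_{z,I}$ involves only the terms with
$x\in I$. Let $X_{z,I}$ be a union of shortest paths from $z$ to the points of $I$,
chosen in a translation-covariant way.

\vskip2mm
{\bf Lemma 1.} {\it Let $\dlt$ be small, and $g$ small depending on $\dlt$. If
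$|\Im\sigma\vp|\le\rho/2$ and $|\Im\nabla\vp|\le c$, then for distinct points $z$
the average over the noise satisfies
$$
\E\prod_z|f_{z,I_z}|\le\prod_zW(z,I_z)\,
\exp\Big\{\dlt\sum_{x\in\cup I_z}|\Re\nabla\vp(x)|^2\Big\}\;,
$$
where $\sum_{z,I:\,X_{z,I}\ni x}W(z,I)e^{c_1|X_{z,I}|}\le Cg$, with $c_1>0$
independent of $\dlt$.}

{\it Proof.} Put $r_x=1+|\Re\nabla\vp(x)|+\beta_x$, and let $\dlt'$ be a small
multiple of $\dlt$. Write $f_{z,I}$ as the integral of a mixed derivative with
respect to factors multiplying the $\Phi_{zx}$. Cauchy's formula, with increments of
size $c/|I|$, and (\ref{fz}) give
$$
|f_{z,I}|\le Cg\,(C|I|)^{|I|}\prod_{x\in I}e^{-c|z-x|}\,r_x\,
\exp\big(\dlt'e^{-c|z-x|}r_x^2\big)\;.
$$
If $x$ belongs to $n$ of the sets $I_z$, use $r_x^n\le(n/\dlt')^ne^{\dlt'r_x^2}$.
The distances of $n$ distinct points from a fixed point sum to at least
$cn^{1+1/D}-C$. So the factors $n^n$ and $|I|^{|I|}$ are absorbed by half of the
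exponential decay. Averaging over $\beta_x$ costs a constant per point. Thus we may
take $W=Cg\prod_{x\in I}Ce^{-c|z-x|/2}$, and the sum over $I$ converges. $\square$

\section{Phonon excitations}

We integrate the phonons scale by scale. Let
$$
\ell_0=1\;,\qquad\ell_1=L\;,\qquad\ell_{j+1}=M_j\ell_j\;,\qquad
M_j=\ell_j^{1/8D}\quad(j\ge1)\;.
$$
Choose $J$ with $\ell_{J+1}\le N<\ell_{J+2}$, and then redefine $\ell_{J+1}=N$. Put
$$
\dlt_j=2^{-j}\dlt\;,\qquad\kappa_0=\dlt\;,\qquad
\kappa_{j+1}=\kappa_j+5\dlt_j\le11\dlt\;,\qquad\rho_j=(1+2^{-j})\rho/4\;.
$$
We take $\dlt$ small and then $L$ large. The scales grow doubly exponentially, so
any $C^j$ is smaller than any fixed positive power of $M_j$, for all $j\ge1$. Within
one step we write $\ell,\ell'$ for $\ell_j,\ell_{j+1}$, and $M=\ell'/\ell$.

\subsection*{Covariances}

The stiffness will be renormalized. For a small symmetric matrix $q_0$, write
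$A=A_q+\nabla^*q_0\nabla$, and treat the second term as a perturbation.

Let $\bar A$ be an upper bound for $A_q$, and set $A_q=\bar A\sin^2t$. The function
${\cal F}_n=(\sin nt/n\sin t)^2$ is a polynomial in $A_q$ of degree $n-1$. It obeys
$0\le{\cal F}_n\le C/(n^2A_q)$ and $cA_q/n\le1-{\cal F}_n\le Cn^2A_q$ for $n\ge2$.
The polynomial
$$
\tilde\Gamma_j=\frac1{A_q}\Big(1-\prod_{i=1}^j{\cal F}_{\lceil\ell_i\rceil}^{3D}\Big)
$$
increases with $j$, has degree at most $C\ell_j$, and is at most $C\ell_j^2$ on
$[0,\bar A]$. It is therefore at most $C^{\ell_j}$ on a fixed complex strip in $k$.
Cutting off its kernel at distance $R_0\ell_j$, with $R_0$ a large constant, changes
the symbol by at most $e^{-\ell_j}$. Let $\Gamma_j$ be the truncated symbol minus
$3e^{-\ell_j}$, and let $\Gamma_0=0$.

Define ${\cal C}_j=\Gamma_{j+1}-\Gamma_j$ for $j<J$. Define
${\cal C}_J=1/A_q-\Gamma_J$ for $k\ne0$, and ${\cal C}_J(0)=N^2-\Gamma_J(0)$. These
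symbols are continuous in $q_0$ and satisfy
\be
\label{cov}
0\le{\cal C}_j(k)\le C_0\min\big\{\ell_{j+1}^2,\ |k|^{-2}(1+\ell_j|k|)^{-6D}\big\}\;.
\ee
For $j<J$, the range of ${\cal C}_j$ is at most $R_0\ell_{j+1}$. Let $\zeta_j$ be
independent Gaussian fields with these covariances, and $\E_j$ the expectation over
$\zeta_j$. The noise of Lemma 1 is included in $\E_0$. The Gaussian field of the
state $s$ is $s/\sigma+\sum_j\zeta_j$.

For multi-indices $\al$, define
$$
|\vp|_{j,x}=\max_{1\le|\al|\le D+1}\ \max_{|y-x|\le\ell_j}
\ell_j^{D/2-1+|\al|}|\nabla^\al\vp(y)|\;,
$$
$$
Q_j(X,\vp)=\sum_{x\in X}\Big(|\nabla\vp(x)|^2+\max_{2\le|\al|\le D+1}\
\max_{|y-x|\le\ell_j}\ell_j^{2|\al|-2}|\nabla^\al\vp(y)|^2\Big)\;,
$$
and $n_j(X)=|X|/\ell_j^D$. Then $Q_j$ is additive in $X$, increases with $j$, and is
comparable with $\ell_j^{-D}\sum_{x\in X}|\vp|^2_{j,x}$.

\vskip2mm
{\bf Lemma 2.} {\it If $\vp$ is real, $\kappa\le30\dlt$, and the set ${\cal U}$
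contains the $2\ell'$-neighbourhood of $Y$, then}
$$
\E_j\,e^{\kappa Q_j(Y,\vp+\zeta)}\le
\exp\big\{C_0\kappa\,n_j(Y)+\kappa(1+\dlt_j)Q_{j+1}({\cal U},\vp)\big\}\;.
$$

{\it Proof.} Let $Q'$ denote the part of $Q$ with $|\al|\ge2$. By the discrete
Sobolev inequality,
$$
Q'_j(Y,\vp+\zeta)\le2M^{-2}Q'_{j+1}(Y,\vp)+{\cal B}(\zeta)\;,
$$
where ${\cal B}$ is a quadratic form in differences of order at most $2D+1$. By
(\ref{cov}), the form ${\cal B}(\zeta)+\sum_Y|\nabla\zeta|^2$ has mean at most
$C_0n_j(Y)$. Both ${\cal B}$ and $\|\nabla\zeta\|^2$ are bounded by
$C_0(\zeta,{\cal C}_j^{-1}\zeta)$. The Gaussian integral is thus a determinant, at
most $e^{C_0\kappa n_j(Y)}$, times the exponential of
$$
2\kappa M^{-2}Q'_{j+1}(Y,\vp)+\sup_\zeta\Big[\kappa\sum_Y|\nabla(\vp+\zeta)|^2
+\kappa{\cal B}(\zeta)-\tfrac12(\zeta,{\cal C}_j^{-1}\zeta)\Big]\;.
$$
Inside the supremum, replace the indicator of $Y$ by the larger function $1-r^2$,
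where $r=\min\{1,{\rm dist}(\cdot,Y)/\ell'\}$. Since ${\cal C}_j\le C_0\ell'^2$,
summation by parts bounds the supremum by
$$
\kappa\sum(1-r^2)|\nabla\vp|^2
+C_0\kappa^2\ell'^2\big\|\nabla^*((1-r^2)\nabla\vp)\big\|^2\;.
$$
The last term is at most
$C_0\kappa^2[\sum_{\cal U}(r^2+\ell'^{-2})|\nabla\vp|^2+Q'_{j+1}({\cal U},\vp)]$.
For $C_0\kappa\le1/2$, the terms containing $r^2$ have a nonpositive total, and the
claim follows. $\square$

\subsection*{Polymers}

A {\it polymer} of scale $j$ is a connected union $X$ of cubes of side at least
$\ell_j$. Its activity $K(X,\vp)$ depends only on $e^{i\sigma\vp}$ and $\nabla\vp$
in $X$, and so is defined for every winding. It is analytic in the domain
$$
{\cal O}_j(X)=\{\vp:\ |\Im\sigma\vp(x)|<\rho_j\;,\ |\Im\vp|_{j,x}<1\
\text{ for }x\in X\}\;.
$$
It is real for real $\vp$, and covariant:
\be
\label{covar}
K(X+x,\vp)=K\big(X,\vp(\cdot+x)+\theta_Nx_1/\sigma\big)\;.
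\ee
We use the norms
$$
\|K(X)\|=\sup_{{\cal O}_j(X)}|K(X,\vp)|e^{-\kappa_jQ_j(X,\Re\vp)}\;,\qquad
\|K\|_j=\sup_x\sum_{X\ni x}e^{n_j(X)}\|K(X)\|\;.
$$
The sum of $\prod K(X,\vp)$ over all families of disjoint polymers is denoted by
$\Xi(K,\vp)$.

To compute averages, we mark one or two points $z_i$, at distance at least
$N^{1-1/10D}\gg\ell_J$, and insert the sources $v_0^i=\mu_iO_i(\vp(z_i))$. Here
$O_i$ is analytic with $|O_i'|\le C$ for $|\Im\sigma\vp|<\rho$, and $\mu_i$ is
complex. The sources are used only at zero winding. They generate activities
$K^*(X)$, which vanish unless $X$ contains a marked point. These need not be real,
periodic or covariant.

\vskip2mm
{\bf Proposition 3.} {\it There are $\lbd_*,\mu_0,c_2>0$ with the following
property. Let $\lbd\le\lbd_*$, $g\le c_2\lbd$, $|\mu_i|\le\mu_0$, and let $N$ be
large. Then one can choose $q_0=O(\lbd)$ so that, for $1\le j\le J$, integration of
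$\zeta_0,\dots,\zeta_{j-1}$ turns
$\exp\{-\frac12\sum\nabla\vp\cdot q_0\nabla\vp+\sum_iv_0^i\}\prod f_z$ into
\be
\label{flow}
\exp\Big\{-\sum_x\big[e_j+p_j\cdot\nabla\vp+\tfrac12\nabla\vp\cdot q_j\nabla\vp\big]
+\sum_iv_j^i(\vp(z_i))\Big\}\;\Xi(K_j+K_j^*,\vp)\;.
\ee
Here $e_j$ is constant, $p_j=O(\lbd)$, $q_J=0$, and
$$
\|K_j\|_j\le\lbd\ell_j^{-1/2}\;,\qquad\|K^*_j\|_j\le\lbd_*\ell_j^{-1/2}\;.
$$
The function $v_j^i$ depends analytically on $\mu_i$ and does not depend on the
other source. For $|\Im\sigma\vp|<\rho_j$ it is analytic, with $|(v_j^i)'|\le2\lbd_*$
and $|v_j^i-v_0^i|\le C\lbd_*$.}

\vskip2mm
{\it Proof.} Write $\lbd_j=\lbd\ell_j^{-1/2}$. For $j\ge1$ this equals
$\lbd M_j^{-4D}$. For the moment, take arbitrary symmetric matrices with
$|q_j|\le M_j\lbd_j$ for $1\le j<J$, and set $q_0=q_1$ and $q_J=0$. We omit the
sources until the last part of the proof.

\subsection*{One step}

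Let $j\ge1$. Call $X$ {\it small} if its diameter is at most $\ell'$. Put
$$
{\cal K}(x,\vp)=\sum_{X\ni x,\ X\text{ small}}|X|^{-1}\,\E_jK_j(X,\vp+\zeta)\;.
$$
Its local part, to be defined below, has the form
\be
\label{loc}
{\cal L}(x,\vp)=l_0+\sum_{1\le|\al|\le D}l_\al\nabla^\al\vp(x)
+\tfrac12\nabla\vp(x)\cdot l^{(j)}\nabla\vp(x)\;.
\ee
With $V_j=\frac12\nabla\vp\cdot q_j\nabla\vp$, define
$$
F(x)=-{\cal L}(x,\vp)-V_j(x,\vp+\zeta)+\E_jV_j(x,\vp+\zeta)\;.
$$
Then $e^{-\sum V_j(\vp+\zeta)}=e^{\sum({\cal L}-\E_jV_j)}e^{\sum F}$. The terms of
(\ref{loc}) with $|\al|\ge2$ sum to zero over $\Lambda$, and
$\sum_x\nabla\zeta=0$. So the first factor gives the exponential in (\ref{flow}) at
scale $j+1$, provided that
\be
\label{tune}
q_{j+1}=q_j-l^{(j)}\;.
\ee

Expand $e^{\sum F}\,\Xi(K_j,\vp+\zeta)$ into products of {\it objects}. These are
the polymers, and the factors $F(x)$ with their multiplicities. Each object receives
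a support as follows, with $R=R_0+5$.
\begin{itemize}
\item For $F(x)$, choose a label $y$ uniformly among the points within $\ell'$ of
$x$. The support is the cube $B_y$ of radius $R\ell'$ around $y$.
\item For a small polymer, first choose $x\in X$ uniformly, and then do the same.
\item For any other polymer, the support is its $R\ell'$-neighbourhood.
\end{itemize}
The choices of labels are partitions of unity, so they leave the sum unchanged.
Group the objects into clusters connected by overlapping supports. Different
clusters are independent under $\E_j$, and no disjointness constraint links them.
The expectation is therefore $\Xi(K_{j+1},\vp)$, where $K_{j+1}({\cal U})$ is the
sum of the expectations of the clusters with total support ${\cal U}$. The
construction commutes with all lattice translations, so (\ref{covar}) is preserved.

\subsection*{Clusters with one object}

Since $\E_jF=-{\cal L}$, the single objects with label $y$ contribute
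\be
\label{lin}
\mathop{\rm Av}_{|x-y|\le\ell'}\big[{\cal K}(x,\vp)-{\cal L}(x,\vp)\big]\;.
\ee
Fix $\vp\in{\cal O}_{j+1}(B_y)$. Put $s=\sigma\vp(y)$, $\tilde\vp=\vp-\vp(y)$, and
$$
{\cal T}=1+\max_{1\le|\al|\le D+1}\max_{B_y}\ell'^{D/2-1+|\al|}|\nabla^\al\vp|\;.
$$
Then ${\cal T}^2\le C(1+Q_{j+1}(B_y,\Re\vp))$, and hence
${\cal T}^3\le C^je^{\dlt_jQ_{j+1}(B_y,\Re\vp)}$.

Let $\|f\|_X=\max_{x\in X}(|f(x)|+|f|_{j,x})$. Apply Cauchy's formula to
$K_j(X,\cdot)$, with increments of norm $O(\dlt_j)$. These stay inside
${\cal O}_j(X)$. The square root of $Q_j$ is a seminorm, so they replace $Q_j$ by at
most $(1+\dlt_j)Q_j+C_0\dlt\,n_j(X)$. Now apply Lemma 2. On the segment from
$\vp(y)$ to $\vp$, the first three derivatives of $\E_jK_j(X,\cdot+\zeta)$, as
multilinear forms in $\|\cdot\|_X$, are bounded by
$$
C^j\|K_j(X)\|\,e^{n_j(X)/2}\exp\{\kappa_j(1+\dlt_j)^2Q_{j+1}(B_y,\Re\vp)\}\;.
$$
The diameter of $X$ is at most $C\ell\,n_j(X)$. Powers of $n_j(X)$ are absorbed by
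the weight in $\|K_j\|_j$, and $|X|^{-1}\le\ell^{-D}$.

We have $|\tilde\vp|\le C\ell'^{-1/2}{\cal T}\le CM^{-4D}{\cal T}$ and
$\|\tilde\vp\|_X\le CM^{-D/2}{\cal T}$. Expand ${\cal K}$ to second order in
$\tilde\vp$. The remainder carries the factor $M^{-3D/2}$. In the resulting terms,
drop the constant $\tilde\vp(x)$, which carries $M^{-4D}$, and make two
replacements.
\begin{itemize}
\item In the first-order term, replace $\tilde\vp(x+z)$ by its Newton polynomial
$\sum_{1\le|\al|\le D}\binom{z}{\al}\nabla^\al\vp(x)$. The error has norm at most
$Cn_j(X)^{D+1}M^{-3D/2}{\cal T}$.
\item In the second-order term, replace it by $z\cdot\nabla\vp(x)$. The error has
norm at most $Cn_j(X)^2M^{-D/2-1}{\cal T}$, and the other argument supplies a
further $M^{-D/2}$.
\end{itemize}
By (\ref{covar}), we obtain
\be
\label{taylor}
{\cal K}(x,\vp)=a_0+\sum_{1\le|\al|\le D}a_\al\nabla^\al\vp(x)
+\tfrac12\nabla\vp(x)\cdot\hat a\,\nabla\vp(x)+O({\cal E})\;,
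\ee
$$
{\cal E}=C^j\lbd_j\ell^{-D}M^{-D-1}e^{\kappa_{j+1}Q_{j+1}(B_y,\Re\vp)}\;.
$$
The coefficients are evaluated at $s+\theta_Nx_1$. They are $2\pi$-periodic and
analytic for $|\Im s|<\rho_{j+1}+\dlt_j$, where they satisfy
\be
\label{coef}
|a_0|\le C\lbd_j\ell^{-D}\;,\qquad|a_\al|\le C^j\lbd_j\ell^{|\al|-1-D/2}\;,\qquad
|\hat a|\le C^j\lbd_j\;.
\ee
We define $l_0$, $l_\al$ and $l^{(j)}$ as their means over a period. These are real.

It remains to bound the oscillating parts. This is where incommensurability
replaces the missing symmetry. Let $f$ be one of the monomials in (\ref{taylor}),
multiplied by the bound (\ref{coef}) on its coefficient. Then
$|f|+\ell'|\nabla f|\le C^j\lbd_j\ell^{-D}{\cal T}^2$. The $n$-th harmonic of the
coefficient has relative size $e^{-\dlt_j|n|}$. If $0<|n|^3\le\gamma N/2\pi$, then
${\rm dist}(n\theta_N,2\pi\Z)\ge\gamma/2n^2$, and one summation by parts in $x_1$
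gives
$$
\Big|\mathop{\rm Av}_{|x-y|\le\ell'}f(x)e^{in\theta_Nx_1}\Big|
\le\frac{n^2}{\ell'}\;C^j\lbd_j\ell^{-D}{\cal T}^2\;.
$$
The remaining harmonics have total relative size at most $C^j/N$. Summing over $n$
gives a gain $C^j/\ell'$, and $1/\ell'\le M^{-D-1}$. Hence (\ref{lin}) is
$O({\cal E})$.

A point lies in at most $C\ell'^D$ cubes $B_y$. So these clusters contribute at most
$C^jM^{-1}\lbd_j$ to $\|K_{j+1}\|_{j+1}$. A single polymer that is not small has
$n_j(X)\ge cM$. By Lemma 2, such polymers contribute at most $CM^De^{-cM}\lbd_j$.

\subsection*{Clusters with several objects}

Cut $\Lambda$ into boxes $\Delta$ with sides between $\ell/2$ and $\ell$. By
(\ref{coef}), for $x\in\Delta$,
$$
|F(x)|\le CM\lbd_j\ell^{-D}\,t_\Delta\;,\qquad
t_\Delta=1+Q_j(\Delta,\Re\vp)+Q_j(\Delta,\Re\vp+\zeta)\;.
$$
For $n$ such factors in one box, use
$t_\Delta^n\le n!\,\dlt_j^{-n}e^{\dlt_jt_\Delta}$. The factorial cancels the $1/n!$
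of the exponential series. After summation over positions and labels, these factors
have weight $(C^jM\lbd_j)^n$.

The polymers of a cluster are disjoint. Let $Y$ be their union with the occupied
boxes. The dependence of the cluster on the fields is bounded by
$$
\exp\{(\kappa_j+\dlt_j)Q_j(Y,\Re\vp+\zeta)+\dlt_jQ_j(Y,\Re\vp)\}\;.
$$
By Lemma 2, its expectation is at most
$e^{C_0\dlt n_j(Y)}e^{\kappa_{j+1}Q_{j+1}({\cal U},\Re\vp)}$.

Now cut $\Lambda$ into coarse boxes of side about $\ell'$, and let ${\cal A}$ be the
set of those meeting ${\cal U}$. It is connected, and
$n_{j+1}({\cal U})\le C|{\cal A}|$. The support of a polymer $X$ meets at most
$C(1+n_j(X)/M)$ coarse boxes, and that of $F(x)$ meets at most $C$. For any fixed
$C'$, we may therefore extract the factor $e^{-C'|{\cal A}|}$ at the cost of
$Ce^{n_j(X)/4}$ per polymer and a constant per factor $F$.

With these costs included, the objects in one coarse box have total weight at most
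$\tilde\lbd=C^jM^{D+1}\lbd_j\le1/2$. If every weight is divided by $2\tilde\lbd$,
the sum over all families of objects in ${\cal A}$ is at most $e^{|{\cal A}|}$.
Families with two or more objects thus have total weight at most
$4\tilde\lbd^2e^{|{\cal A}|}$. The number of connected sets of $n$ boxes containing
a given box is at most $e^{Cn}$. Taking $C'$ large, we find that these clusters
contribute at most $C\tilde\lbd^2$. The same bounds give absolute convergence and
analyticity. Altogether,
\be
\label{contr}
\|K_{j+1}\|_{j+1}\le C^j\big(M^{-1}\lbd_j+M^{2D+2}\lbd_j^2\big)
\le M^{-1/2}\lbd_j=\lbd_{j+1}\;.
\ee

\subsection*{The first step and the stiffness}

For $j=0$ take ${\cal L}=0$. In place of polymers use the objects $f_{z,I}$, with
distinct $z$, supported on the $RL$-neighbourhoods of $X_{z,I}$. Lemma 1 replaces
the bound on $K_j$. Its weight $e^{c_1|X|}$ pays for the costs above when $\dlt$ is
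small and $L$ is large. Single factors $F$ have zero mean. Hence
$\|K_1\|_1\le C(L)(g+\lbd^2)$, which is at most $\lbd_1$ if $\lbd_*$ and $c_2$ are
small.

The construction of $K_{j+1}$ and $l^{(j)}$ did not use (\ref{tune}), and it is
continuous in $(q_1,\dots,q_{J-1})$. By (\ref{coef}),
$|\sum_{i=j}^{J-1}l^{(i)}|\le\sum_{i\ge j}C^i\lbd_i\le M_j\lbd_j$. So the map
$q_j\mapsto\sum_{i=j}^{J-1}l^{(i)}$ sends our product of balls into itself. By
Brouwer's theorem it has a fixed point, at which (\ref{tune}) holds for all $j$. The
vector $p_j$ is a sum of coefficients $-l_\al$ with $|\al|=1$, and so is $O(\lbd)$.

\subsection*{Sources}

Let $\lbd_j^*=\lbd_*\ell_j^{-1/2}$. For a constant field $\vp$, define
$$
v^i_{j+1}(\vp)=\E_jv^i_j(\vp+\zeta(z_i))
+\sum_{X\ni z_i,\ X\text{ small}}\E_jK_j^*(X,\vp+\zeta)\;,
$$
except that $v_1^i=v_0^i$. We add two kinds of objects: the polymers of $K_j^*$, and
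the factors $F^i=v_j^i(\vp(z_i)+\zeta(z_i))-v^i_{j+1}(\vp(z_i))$. The support of
$F^i$, and of a small polymer of $K_j^*$ containing $z_i$, is $B_{z_i}$. Clusters
containing a new object define $K^*_{j+1}$. A small polymer contains at most one
marked point, so by induction $v_j^i$ does not depend on the other source.

For $j\ge1$, we have $|F^i|\le C\lbd_j^*(1+\ell^{1/2}|\zeta(z_i)|)$, and
$\E_j\zeta(z_i)^2\le C/\ell$ by (\ref{cov}). The powers of $F^i$, with their
factorials, leave a factor $e^{\ell^{1/2}|\zeta(z_i)|}$. By the Schwarz inequality
and Lemma 2, this costs only a constant. The estimate for several objects therefore
holds with $\lbd_j^*$ in place of $\lbd_j$.

The single objects with support $B_{z_i}$ add up to
$$
\sum_X\E_j\big[K_j^*(X,\vp+\zeta)-K_j^*(X,\vp(z_i)+\zeta)\big]\;.
$$
By the derivative bound, this has norm at most $C^jM^{-D/2}\lbd_j^*$. There is no
sum over labels here, so (\ref{contr}) holds for $K^*$ too. The increments of
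$v_j^i$ and of $\sup|(v_j^i)'|$ are at most $C^j\lbd_j^*$, which is summable. At
$j=0$, every new cluster contains a factor $\mu_i$, so it is enough to take $\mu_0$
small. This completes the proof of Proposition 3. $\square$

\section{Floating crystal}

We now prove Theorem 1. Since $N/\ell_J\le M_J^3$,
$$
\sum_Xe^{n_J(X)}\big(\|K_J(X)\|+\|K_J^*(X)\|\big)\le CM_J^{3D}M_J^{-4D}\to0\;.
$$
Applying Lemma 2 to each nonempty family of polymers gives, for real $\vp$,
\be
\label{last}
\E_J\big|\Xi(K_J+K_J^*,\vp+\zeta)-1\big|\le o(1)\,e^{12\dlt\,Q_{J+1}(\Lambda,\vp)}\;.
\ee
The same bound holds for the $L^2$ norm, by Lemma 2 with $2\kappa_J$.

Take $\vp=s/\sigma$. The weight of the state $s$ is then independent of $s$ up to a
factor $1+o(1)$. Since $v_J^i$ is Lipschitz and $\E_J\zeta(z_i)^2\to0$,
\be
\label{gen}
\Big\lgl\exp\sum_i\mu_iO_i\Big\rgl_s=(1+o(1))\exp\sum_iv_J^i(s/\sigma)\;,
\ee
uniformly for $|\mu_i|\le\mu_0$. Differentiating in $\mu_i$ gives the means and
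variances, and shows that the covariance of $O_1$ and $O_2$ tends to zero.

{\it Parts (a) and (b).} By translation covariance it is enough to take $z=0$. Let
$O=h(\sigma\vp)/\sigma=\vp+w(\sigma\vp)/\sigma$, and define
$h_N(s)=\sigma\,\partial_\mu v_J(s/\sigma)|_{\mu=0}$. The recursion preserves the
periodicity of $v_j-\mu\vp$.

To estimate $v_J$, multiply $w$ in $O$, and all objects without sources in the
recursion for $(v_j,K_j^*)$, by a complex number $\nu$. The bounds on that recursion
used only the sizes of these objects, so they hold for $|\nu|\le\lbd_*/\lbd$. At
$\nu=0$ the recursion computes a Gaussian integral of $e^{\mu\vp(0)}$. There
$v_J-v_0=\mu^2\Gamma_J(0,0)/2+o(1)$, and $\Gamma_J(0,0)=G+O(\lbd)+o(1)$. The Schwarz
lemma in $\nu$ gives, at $\nu=1$ and throughout the strip,
$$
v_J(\vp)=\mu\,h(\sigma\vp)/\sigma+\mu^2G/2+O(\lbd)+o(1)\;.
$$
The radius $\mu_0$ does not depend on $\lbd$. Taking $\lbd$ small and using Cauchy's
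formula in $\mu$ proves (a) and (b).

{\it Part (c).} Put ${\sf S}_N=1-q_0$, so that
$A_q(k)=k\cdot{\sf S}_Nk\,(1+o(1))$. A source $t$ for the normalized mode produces
the factor $e^{t^2/2+o(1)}$ and shifts the Gaussian field by
$t\,(1+o(1))(2/A_q(k)|\Lambda|)^{1/2}\cos k\cdot z$. The value of $Q_{J+1}$ on this
shift is bounded. By (\ref{last}), the generating function tends to $e^{t^2/2}$.

{\it Part (d).} Take $\vp=(s+\eta z_1)/\sigma$, for which
$Q_{J+1}(\Lambda,\vp)=|\Lambda|\eta^2/\sigma^2$. Combining (\ref{weight}),
(\ref{flow}) and (\ref{last}), with $\dlt$ and $\lbd$ small, gives for every winding
\be
\label{stiff}
\frac{Z_N(\theta_N+\eta)}{Z_N(\theta_N)}\le2\exp\Big\{-\frac{|\Lambda|}{\sigma^2}
\Big[P_N\eta+\frac{1-\ep}2\,\eta^2\Big]\Big\}\;,
\ee
where $P_N=P_0+\theta_N-\theta+\sigma p_{J,1}$ is bounded. Let $P_\theta$ be a limit
point of $P_N$ along the sequence defining ${\cal G}$. Summing (\ref{stiff}) over
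$\eta$ yields
$$
{\cal G}(P)\le{\cal G}(P_\theta)+\theta(P-P_\theta)+\frac{(P-P_\theta)^2}{2(1-\ep)}\;.
$$
As ${\cal G}$ is convex, ${\cal G}'(P_\theta)$ exists and equals $\theta$. Adding
this inequality for two Diophantine spacings gives
$|P_\theta-P_{\theta'}|\ge(1-\ep)|\theta-\theta'|$. So the map $P_\theta\mapsto\theta$
increases measure by at most the factor $1/(1-\ep)$. Finally, the shift
$\xi\to\xi+2\pi x_1$ shows that ${\cal G}'(P+2\pi)={\cal G}'(P)+2\pi$. This proves
(d).

{\it Part (e).} Use (\ref{gen}) with $O=\cos(h(\sigma\vp)/2)$ at points of $\Pi$.
Almost all pairs of such points are far apart, so the variance of ${\cal M}$ in the
state $s$ tends to zero. Up to $o(1)$, its mean is a function of $s$ with a
Lipschitz constant independent of $N$. The mean changes sign under $s\to s+2\pi$.
Hence it is smaller than $\eta/2$ in modulus on an interval of $s$ whose length is
bounded below. This interval has weight bounded below, which proves (e). $\square$

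\section{Pinned layers}

The proof of Theorem 2 is a Peierls argument within a layer. Reflection positivity
is used only in the untilted directions, as in Ref. \cite{AGP}.

Gaussian domination \cite{FSS} holds for any one-site potential, in any periodic
direction with Gaussian nearest-neighbour coupling and reflection symmetry. We apply
it to (\ref{action}) with discretized time and a small confining term, and then
remove both. For step functions $f$ and $2\le i\le d$, it gives
\be
\label{gd}
\Big\lgl e^{\sum_x\int f\,\nabla_i\xi\,d\tau}\Big\rgl\le e^{\sigma^2\|f\|^2/2}\;,
\qquad
\Big\lgl e^{\sum_x\int f\,d\xi}\Big\rgl\le e^{\sigma^2b^2\|f\|^2/2}\;.
\ee

Call a cell {\it good} if its path stays within distance 2 of a single point of
$2\pi\Z$, its well. Call a bond of $\Pi$ {\it broken} unless it joins two good cells
in the same well. A broken bond entails one of three events. We bound the
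probability that each occurs at $n$ prescribed cells or bonds.

(i) The oscillation in a cell exceeds $1/5$. Then some dyadic increment, of level
$r\ge0$, exceeds $2^{-r/4}/70$. By (\ref{gd}) and a union bound, the probability is
at most
$$
\Big[\sum_{r\ge0}2^{r+1}\exp\big(-c\,2^{r/2}/\sigma^2b^2\big)\Big]^n\;.
$$

(ii) The cell has $\cos\xi\le-1/5$ throughout. This covers all bad cells not in (i),
since $\cos1.8<-1/5$. Shift the paths in the $n$ cells by $\pm f$, with a common
sign. In the thermal case take $f=\pi$. In the ground-state case let $f$ rise
linearly from 0 to $\pi$ in the first twentieth of the cell, and fall back in the
last twentieth. For either sign, $\int\cos\xi\,d\tau$ increases by at least $1/4$
per cell. The quadratic part of the action changes by at most $Cn/\sigma^2$, plus a
term odd in the sign. Average the two changes of variables and use $\cosh\ge1$. The
probability is at most $\exp\{-n(g/4-C)/\sigma^2\}$.

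(iii) Two good cells, adjacent in a given spatial direction, lie in different wells.
Then $|\int\nabla_i\xi\,d\tau|\ge2$. By (\ref{gd}), the probability is at most
$(2e^{-2/\sigma^2})^n$. Good cells adjacent in time share an endpoint, and so share
a well.

Among $n$ broken bonds, a fixed fraction entail distinct events of the same kind.
Hence $n$ prescribed bonds are all broken with probability at most $\epsilon^n$,
where $\epsilon$ is as small as we wish for small $\sigma$ and large $g$.

Group the broken bonds into contours ${\cal Y}$, joining bonds at distance at most
2. With probability tending to one, all contours have fewer than $\ln^2N$ bonds. The
layer has dimension $D-1\ge2$. So the cells outside the bounding boxes of the
contours are then connected by unbroken bonds, and are good and in one well. The
boxes have total volume at most $C\sum|{\cal Y}|^{D-1}$.

Put $t=(\ln N)^{-2(D-2)}$, so that $t|{\cal Y}|^{D-1}\le|{\cal Y}|$ for short
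contours. Expanding $\prod_{\cal Y}[1+(e^{t|{\cal Y}|^{D-1}}-1)]$ over short contours
shows that its mean is at most $e^{C\epsilon t|\Pi|}$. By Chebyshev's inequality,
the boxes cover less than a tenth of $\Pi$ with probability tending to one. On this
event $|{\cal M}|\ge0.9\cos1-0.1>1/4$. $\square$

\section{Classification of states}

Fix a Diophantine mismatch, and let the fluctuations be small, $\sigma\le\sigma_1$.
At zero temperature this means $E_R\ll T_D$, the localized regime of Ref.
\cite{Yukalov}. Two regions have been established.

If $\omega\le\sqrt{g_0}\,\Omega$, the system is a floating quantum crystal. It keeps
its own period and can sit at any phase $s$ relative to the light. Its long-wave
fluctuations are massless, with a stiffness close to the bare one. Its mean-square
deviation is close to the harmonic value. This justifies, for shallow incommensurate
lattices, the acoustic spectrum and the Lindemann ratio used in Ref. \cite{Yukalov}.
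The spacing as a function of pressure is an incomplete devil's staircase, whose
incommensurate fraction tends to one as $\omega/\Omega\to0$. None of this requires
$\sigma$ to be small.

If $\omega\ge\sqrt{g_1}\,\Omega$, each layer is pinned in a single well of the
optical lattice. The limiting distribution of ${\cal M}$ then has a gap around zero,
whereas in the crystal it gives weight to every neighbourhood of zero.

The two regions are therefore separated by a phase transition. Let $\omega_c$ be the
supremum of the lattice frequencies up to which property (e) holds. Then
\be
c\,T_D\le\omega_c\le C\,T_D\;,
\ee
with constants that stay fixed as the fluctuations vanish.

The scope of these results should be kept in mind. The intersite forces are harmonic
and the atoms are labelled, so exchange, vacancies and dislocations are excluded. We
therefore say nothing about the conducting and delocalized states of Ref.
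\cite{Yukalov}. The constants are not optimized, and in the thermal case they depend
on an upper bound for $T_D/T$. The number and order of the transitions between $g_0$
and $g_1$ remain open.

\end{document}
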